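# Hopf diagrams from overpasses and underpasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruguières and Virelizier proved that the functor from Hopf diagrams to ribbon string links has a canonical monoidal section. We give a short proof. Cut a string link diagram into overpasses and underpasses. Each family is straightened by a homeomorphism of the square, and the quotient of the two homeomorphisms is a pure braid. The first two Reidemeister moves do not change this braid. The third move and all choices are absorbed by one algebraic lemma. As a supplement, we show that the section is an isomorphism, which Bruguières and Virelizier left open.

## 1. Setting and results

### 1.1 Definitions

We recall the definitions of [BV], writing their pictures as formulas. Juxtaposition is composition, $1$ is an identity, and $u_{[i]}=1^{\otimes(i-1)}\otimes u\otimes1\otimes\cdots\otimes1$.

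Let $\mathcal V$ be the strict braided category, with braiding $\tau$, generated by an object $C$ and morphisms
$$\Delta:C\to C^2,\qquad S^{\pm1}:C\to C,\qquad \varepsilon,\theta_\pm:C\to\mathbf 1,\qquad \omega_\pm:C^2\to\mathbf 1,$$
subject to the relations below. Let $\Delta^{(r)}:C\to C^{r+1}$ be the iterated coproduct. Let $\Delta_n$ be the coproduct of $C^n=C^{\otimes n}$, so that $\Delta_2=(1\otimes\tau\otimes1)(\Delta\otimes\Delta)$.

The *Hopf diagrams* with $n$ legs form the monoid $H_n=\mathrm{Hom}(C^n,\mathbf 1)$, with product $F\star G=(F\otimes G)\Delta_n$. For a set $J$ of legs, $F_J$ applies $F$ to the legs in $J$ and $\varepsilon$ to the others. Put $\theta_i=(\theta_+)_{\{i\}}$ and $\omega_{ij}=(\omega_+)_{\{i,j\}}$. The relations are:

- **(H1)** $\Delta$ is coassociative with counit $\varepsilon$.
- **(H2)** $S^{\pm1}S^{\mp1}=1$, $\ \Delta S=(S\otimes S)\tau\Delta$, $\ \varepsilon S=\varepsilon$.
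- **(H3)** $\theta_\pm S=\theta_\pm$, $\ (\theta_\pm\otimes1)\Delta=(1\otimes\theta_\pm)\Delta$, $\ \theta_+\star\theta_-=\varepsilon$.
- **(H4)** $\omega_+(S\otimes1)=\omega_-=\omega_+(1\otimes S)$, $\ \omega_+(S^{-1}\otimes1)=\omega_-\tau=\omega_+(1\otimes S^{-1})$.
- **(H5)** $\omega_\pm\star\omega_\mp=\varepsilon\otimes\varepsilon$, $\ \omega_-\Delta=\theta_-\star\theta_-$, $\ \omega_+\tau^{-1}\Delta=\theta_+\star\theta_+$.
- **(H6)** $\omega_{12}\star\omega_{13}\star\omega_{23}$ is unchanged by cyclic permutation of its factors, and $\omega_{13}$ commutes with $\omega_{23}\star\omega_{24}\star\omega_{23}^{-1}$.

The $H_n$ form a monoidal category $\mathcal H$ with objects $n\ge0$ and only endomorphisms. Ribbon (framed) string links form a similar category $\mathrm{RSL}$, in which $T'T$ is $T'$ stacked on $T$.

A *handle* is a ribbon tangle of $n$ arcs, the $k$-th of which joins the bottom ends $2k-1$ and $2k$. Let $\sigma$ be the positive crossing and $t$ the positive twist. A Hopf diagram $D$ gives a handle $\phi(D)$: double every strand, write $\omega_+=\omega_-(S^{-1}\otimes1)$, and substitute
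$$\varepsilon\mapsto\cap,\qquad \Delta\mapsto1\otimes\cup\otimes1,\qquad S\mapsto(t\otimes1)\sigma,$$
$$\theta_\pm\mapsto\cap(1\otimes t^{\pm1}),\qquad \omega_-\mapsto(\cap\otimes\cap)(1\otimes\sigma^2\otimes1).$$
Bending the left end of each arc up to the top, behind everything else, is a bijection from handles to string links. It turns $\phi(D)$ into
$$\psi(D)=(1^{\otimes n}\otimes\phi(D))\,\delta_n .$$
Here $\delta_n$ creates a cup to the left of each input and leads the left ends of these cups to the far left, behind the other strands. This is the monoidal functor $\psi:\mathcal H\to\mathrm{RSL}$ that the theorem is about. In [BV] it is written $\overline\psi:\overline{\mathcal Diag}{}^S\to\mathrm{RSL}$.

The ribbon pure braid group $P_n\times\mathbb Z^n$ is generated by the twists $t_i$ and the braids $A_{ij}=A_{ji}\in P_n$, in which strands $i$ and $j$ make a positive full twist in front of the others. Set
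$$\Psi_0(t_i)=\theta_i,\qquad \Psi_0(A_{ij})=\omega_{ij}.$$
We write $P_J$ for the braid $P$ placed in positions $J$, with straight strands behind it in the other positions.

For $1<i<n$, the *contraction* $c_i(T)$ of a string link joins its top ends $i,i+1$ by a cap and its bottom ends $i-1,i$ by a cup. The contraction of a Hopf diagram is
$$C_i(D)=D\,(K_1)_{[i-1]},\qquad K_1=(1\otimes S\otimes1)\Delta^{(2)}.$$
A component of a string link is *trivial* if it is trivial as an unframed long knot.

### 1.2 Results

**Theorem A** ([BV, Theorem 4.5]). *There is a unique functor $\Psi:\mathrm{RSL}\to\mathcal H$ such that*

*(a) $\Psi(P)=\Psi_0(P)$ for every ribbon pure braid $P$;*

*(b) $\Psi(c_iT)=C_i\Psi(T)$ whenever the $i$-th component of $T$ is trivial.*

*It is monoidal, and $\psi\Psi=1_{\mathrm{RSL}}$.*

In [BV], $\Psi(T)$ is defined by an algorithm that builds $T$ from a pure braid by twists and by contractions along trivial components. By (a), (b) and functoriality, every run of that algorithm returns $\Psi(T)$. So Theorem A includes the assertion that their construction is well defined.

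**Theorem B.** *The functors $\psi$ and $\Psi$ are inverse isomorphisms. In particular, (b) holds for every $T$.*

### 1.3 Earlier work and what is new

The only earlier proof of Theorem A that I know is the one in [BV], which follows [Br, Theorem 3]. It makes all extrema of a diagram point left, pulls them to the boundary, and proves independence of the pulling paths by an induction with a table of cases. It then checks five types of framed moves, one of which splits into four cases. Habiro [Ha] independently found generators for handles, a result related to the surjectivity of $\psi$.

The closure of pure braids used below is the *short-circuit closure* of Mostovoy and Stanford [MS]; see [CDM, §12.4] for string links. They proved a Markov-type theorem for it, a version of Birman's theorem on plats [Bi2], using one-parameter families of Morse functions. The generators in Lemma 3 are theirs, and the product in Lemma 2 is a variant of theirs. We use none of these theorems. Cutting a diagram into overpasses and underpasses is classical, and Morton [Mo] used it to prove Markov's theorem.

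What is new is Theorem B, which answers the question in [BV, §4.5], and the proof of Theorem A in §§2–4. That proof rests on three simplifications.

1. The braid is read off a diagram as a mapping class. Diagrams have no height function, so there are no extrema, handedness, pulling paths or moves involving extrema.
2. One identity, (5) below, replaces the induction and case analysis.
3. We prove only that $\psi$ is bijective on an explicit monoidal subcategory. Framings can then be ignored until the last step.

### 1.4 Classical facts used

- **(F1)** (Burau, Markov; see [Ve, §3.5].) $P_n$ has the following presentation. The generators $A_{ij}$ and $A_{kl}$ commute if $i<j<k<l$ or $i<k<l<j$. The relations (H6), with $A$ in place of $\omega$, hold for every increasing triple or quadruple of indices.
- **(F2)** (Artin combing; see [Bi1].) The pure braids that become trivial when a given set of strands is deleted are generated by the $A_{ik}$ with $i$ in that set. Doubling strand $i$ turns $A_{ik}$ into $A_{ik}A_{i+1,k}$ and $t_i$ into $A_{i,i+1}$, and preserves the other generators, up to renumbering and framing.
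- **(F3)** (See [FM].) $P_N$ is the mapping class group of a disc with $N$ fixed marked points. It is trivial for $N\le1$. In a connected surface, any two parametrized interior arcs are ambient isotopic. So are two arcs that meet the boundary only in a common initial point.
- **(F4)** (Reidemeister.) Diagrams of isotopic unframed tangles are related by planar isotopy and the three Reidemeister moves.

## 2. Algebra

Let $u=\bigotimes u_k$, $p=\bigotimes p_k$ and $q=\bigotimes q_k$, where $C^{n_k}$ is the target of $u_k$ and the source of $p_k$ and $q_k$. Naturality of the braiding gives
$$(Fp\star Gq)\,u=(F\otimes G)\,s\,\bigotimes_k\big[(p_k\otimes q_k)\Delta_{n_k}u_k\big],\tag{1}$$
where $s$ is the positive shuffle braid collecting the outputs of the $p_k$ on the left. So such expressions can be compared one bracket at a time.

Put $v=(\theta_+\otimes1)\Delta=(1\otimes\theta_+)\Delta$. By (1) and (H1)–(H3),
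$$\theta_i\star F=Fv_{[i]}=F\star\theta_i,\qquad (v\otimes1)\Delta=\Delta v=(1\otimes v)\Delta,\qquad vS=Sv.\tag{2}$$
Thus the $\theta_i$ are central units. Write $D\equiv D'$ if $D'=\theta_1^{r_1}\star\cdots\star\theta_n^{r_n}\star D$ for some integers $r_i$.

**Lemma 1.** *$\Psi_0$ is a well-defined monoidal functor, and $\Psi_0(P_J)=\Psi_0(P)_J$. Moreover $\psi\Psi_0(P)=P$ and $\psi C_i=c_i\psi$.*

*Proof.* The map $F\mapsto F_J$ is multiplicative by (1), and the $\omega_{ij}$ are units by (H5). The product of $\omega_{12}$ and $\omega_{34}$, in either order, is $\omega_+\otimes\omega_+$. That of $\omega_{14}$ and $\omega_{23}$ is $\omega_+(1\otimes\omega_+\otimes1)$. With (H6) and (F1), this gives the first sentence.

Straightening the arcs gives $\psi(\theta_+)=t$ and $\psi(\omega_-)=\sigma^{-2}$. A leg ending in $\varepsilon$ becomes a straight strand behind the others. Hence $\psi\Psi_0(P)=P$.

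Finally, $(\cap\otimes1^{\otimes4})\delta_2=\phi((S\otimes1)\Delta)$, because the cap closes one of the two crossings of $\delta_2$ into a positive curl. Therefore
$$(1\otimes\cap\otimes1^{\otimes6})\,\delta_3\,(\cup\otimes1)=\big(\delta_1\otimes\phi((S\otimes1)\Delta)\big)\delta_1=(1\otimes\phi(K_1))\,\delta_1 .$$
This says $c_i\psi=\psi C_i$ for three strands. Further strands are carried along by naturality. ∎

A *type* is a division of $\{1,\dots,N\}$ into $n$ consecutive blocks of odd sizes $2m_k+1$. Numbering positions within each block, call the pairs $(1,2),(3,4),\dots$ *cups* and the pairs $(2,3),(4,5),\dots$ *caps*.

Let $P$ be a ribbon pure $N$-braid with a given type. Its *closure* $\widehat P$ is the $n$-string link obtained by joining the cups at the bottom and the caps at the top. Define
$$K_m=(1\otimes S\otimes1\otimes\cdots\otimes S\otimes1)\Delta^{(2m)},\qquad \langle P\rangle=\Psi_0(P)\,(K_{m_1}\otimes\cdots\otimes K_{m_n}).$$
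Let $I_n\subset H_n$ be the set of all $\langle P\rangle$, over all types with $n$ blocks. Coassociativity gives
$$(K_m\otimes1\otimes K_{m'})K_1=K_{m+m'+1}.\tag{3}$$

Repeatedly contracting the first three strands of each block turns $P$ into $\widehat P$. By (3), the same contractions turn $\Psi_0(P)$ into $\langle P\rangle$. So Lemma 1 and (2) give
$$\psi\langle P\rangle=\widehat P,\qquad \langle t_jP\rangle=\theta_k\star\langle P\rangle\quad\text{for $j$ in block $k$}.\tag{4}$$

**Lemma 2.** *The $I_n$ form a monoidal subcategory $\mathcal I$ of $\mathcal H$.*

*Proof.* Only closure under $\star$ needs proof. Let $P$ and $P'$ have block sizes $2m_k+1$ and $2m'_k+1$. Take blocks of sizes $2(m_k+m'_k+1)+1$. Let $J$ consist of the first $2m_k+1$ positions of each block, and $J'$ of the last $2m'_k+1$. Then
$$\langle P\rangle\star\langle P'\rangle=\langle P_JP'_{J'}\rangle,$$
since by (3) the brackets in (1) equal $(K_{m_k}\otimes K_{m'_k})\Delta$ on both sides. ∎

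Fix a type. Call $g\in P_N$ a *cap braid* if there is a set of caps such that

- the pairs of strands of these caps are obtained by doubling strands of a ribbon pure braid, and
- deleting these pairs from $g$ leaves the trivial braid.

Define *cup braids* in the same way.

**Lemma 3.** *If $g$ is a cap braid, then $\langle gP\rangle\equiv\langle P\rangle$. If $g$ is a cup braid, then $\langle Pg\rangle\equiv\langle P\rangle$.*

*Proof.* The $g$ that satisfy $\langle gP\rangle\equiv\langle P\rangle$ for all $P$ form a group. By (F2) it suffices to treat $g=A_{ik}A_{i+1,k}$ and $g=A_{i,i+1}$, where $(i,i+1)$ is a cap and $k\ne i,i+1$.

Put $\lambda=(S\otimes1)\Delta$. By (H1), (H2) and naturality,
$$\Delta_2\lambda=(\tau_{C,C^2}\otimes1)(S\otimes\lambda\otimes1)\Delta^{(2)}=(\lambda\otimes S\otimes1)(\tau\otimes1)\Delta^{(2)}.\tag{5}$$
By (1), it follows that $(F\star G)\lambda_{[i]}$ depends on $F$ only through $F\lambda_{[i]}$. By coassociativity, $\bigotimes K_{m_k}=\lambda_{[i]}u$ for some $u$. Hence $\langle gP\rangle$ depends on $g$ only through $\Psi_0(g)\lambda_{[i]}$. Now (1) and (H3)–(H5) give
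$$(\omega_{ik}\star\omega_{i+1,k})\lambda_{[i]}=(\omega_-\star\omega_+)_{\{i,k'\}}=\varepsilon^{\otimes N}\lambda_{[i]},\qquad \omega_+\lambda=\omega_-\Delta=(\theta_-\otimes\theta_-)\lambda,$$
where $k'$ is the new number of leg $k$. So the first generator may be replaced by the trivial braid, and the second by $t_i^{-1}t_{i+1}^{-1}$. Apply (4).

For cups use $\rho=(1\otimes S)\Delta$. In place of (5) we have
$$\Delta_2\rho=(1\otimes\tau_{C^2,C})(1\otimes\rho\otimes S)\Delta^{(2)}=(1\otimes S\otimes\rho)(1\otimes\tau)\Delta^{(2)},$$
so $(F\star G)\rho_{[i]}$ depends on $G$ only through $G\rho_{[i]}$. The two evaluations hold for $\rho$, with $\omega_+\star\omega_-$ in place of $\omega_-\star\omega_+$. ∎

## 3. The braid of a cut diagram

In this section string links are unframed. Maps are piecewise linear, and homeomorphisms and isotopies of the square $R$ fix $\partial R$.

Draw the trivial diagram $E\subset R$ as $n$ almost vertical segments, each leaning slightly to the left. A string link diagram is a generic map $\gamma:E\to R$ fixing the end points, together with crossing information.

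A *cutting* of $\gamma$ is a finite set $X\subset E$ of marked points, away from the crossings and ends, which divides each segment into arcs belonging alternately to two sets $U$ and $O$. We require that

- the lowest arc of each segment is in $U$ and the highest is in $O$;
- at each crossing, the overpassing branch is in $O$ and the underpassing branch is in $U$.

Every diagram has a cutting. Number the $N$ points of $X$ from left to right. Each segment carries an odd number of them, which defines a type. The arcs of $O$ that miss $\partial R$ join exactly the pairs called caps, so we call these arcs caps too. Likewise the arcs of $U$ that miss $\partial R$ are the cups.

The map $\gamma$ embeds $O$, and it embeds $U$. Neither family of arcs separates $R$. By (F3), applied one arc at a time, there are homeomorphisms $a,b$ of $R$ with
$$a|_O=\gamma|_O,\qquad b|_U=\gamma|_U .$$
Then $h=a^{-1}b$ fixes $X=O\cap U$, so it defines a pure braid
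$$P=[a^{-1}b]\in P_N .$$
Explicitly, $P$ is traced out by $X$ in $R\times[0,1]$ during an isotopy from the identity to $h$.

**The diagram $\gamma$ represents $\widehat P$.** Indeed, the tangle $(U\times0)\cup P\cup(O\times1)$ is $\widehat P$ with its braid axis turned towards the viewer. Sliding $U$ towards the viewer along the isotopy gives the diagram in which $O$ lies over $h(U)$. This diagram is $a^{-1}\gamma$, which is planar isotopic to $\gamma$.

**Every pure braid, with every type, arises in this way.** Represent it by a homeomorphism $h$ in general position, draw $O$ over $h(U)$, and take $a=1$ and $b=h$.

**Proposition 4.** *If $D,D'\in I_n$ and $\psi(D),\psi(D')$ are isotopic as unframed string links, then $D\equiv D'$.*

*Proof.* By (4), (F4) and the two observations above, it suffices to show that the class of $\langle[a^{-1}b]\rangle$ modulo $\equiv$ is independent of all choices and invariant under planar isotopy and Reidemeister moves.

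An arc sweeps out a ribbon during an isotopy. So Lemma 3 can be applied through the following remark and its analogue for cups.

> (∗) A homeomorphism that fixes some caps pointwise, and is isotopic to the identity relative to the remaining marked points, represents a cap braid.

*Step 1: the choice of $a$ and $b$.* If $a'$ is another choice, then $a'^{-1}a$ fixes $O$. The marked points not on caps are tied to $\partial R$ by arcs of $O$, and cutting $R$ along these arcs leaves a disc. So $a'^{-1}a$ is isotopic to the identity relative to those points. By (∗), $P$ is multiplied on the left by a cap braid. In the same way, changing $b$ multiplies $P$ on the right by a cup braid.

*Step 2: planar isotopy and the choice of cutting.* A planar isotopy replaces $(a,b)$ by $(fa,fb)$. Reparametrizing $\gamma$, or sliding a marked point along an edge of the diagram, conjugates $a^{-1}b$ by an isotopy that keeps the marked points in left-to-right order. None of these changes $P$.

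The parity of the number of marked points on each edge is forced. So it remains to consider adding two neighbouring points. Suppose they bound a new cap $M$ inside $U$; a new cup inside $O$ is treated symmetrically.

Keep $b$. The complement of $\gamma(O)$ is connected, so we can isotope $a$ relative to $O$ to a homeomorphism $a'$ that equals $\gamma$ on $M$. Then $a'^{-1}b$ fixes $M$, and its braid $P'$ becomes $P$ when the two new strands are deleted. Let $J$ be the set of old positions. Both $P'$ and $P_J$ arise from $P$ by adding a doubled strand at $M$, so $P'P_J^{-1}$ is a cap braid. Hence
$$\langle P'\rangle\equiv\langle P_J\rangle=\langle P\rangle .$$
The last equality holds because applying $\varepsilon\otimes\varepsilon$ to two adjacent outputs of $K_{m+1}$ gives $K_m$.

*Step 3: Reidemeister moves.* Each move $\gamma\to\gamma'$ reroutes, inside a disc $B$, one arc that passes over everything it meets. Choose a common cutting with this arc in $O$ and with the following marked points in $B$:

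- for move I, one point on the loop, where the rerouted arc ends;
- for move II, none;
- for move III, the two ends of a short cap $M$ through the crossing that is being passed over.

The rest of the diagram inside $B$ belongs to $U$. Since $\gamma'=\gamma$ on $U$, we keep $b$. Let $f$ be a homeomorphism supported in $B$ that carries the old arc to the new one.

For moves I and II take $a'=fa$. As $B$ contains at most one marked point, $f$ is isotopic to the identity relative to the marked points. So $P$ does not change.

For move III we have $fa=\gamma'$ on $O\setminus M$. As in Step 2, isotope $fa$ relative to $O\setminus M$ to a homeomorphism $a'$ that equals $\gamma'=\gamma$ on $M$. Then $a'^{-1}a$ fixes $M$. It is isotopic to the identity relative to the other marked points, because none of them lies in $B$. By (∗), $P$ is multiplied on the left by a cap braid. ∎

## 4. Proof of Theorem A

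**Existence.** The monoidal functor $\psi:\mathcal I\to\mathrm{RSL}$ is surjective: cut a diagram, and then correct the framings by twists, using (4).

It is also injective. If $D,D'\in I_n$ have the same image, Proposition 4 gives $D'=\theta_1^{r_1}\star\cdots\star\theta_n^{r_n}\star D$. Applying $\psi$ and comparing the framings of the components shows that all $r_k$ vanish.

Let $\Psi$ be the inverse of $\psi|_{\mathcal I}$. It is a monoidal functor with $\psi\Psi=1$. It satisfies (a), since $\Psi_0(P)$ lies in $\mathcal I$ and has image $P$.

**Property (b).** Isotope $T$ so that its trivial $i$-th component is straight. Slide the strands that pass in front of it downwards, and those that pass behind it upwards. The resulting diagram has a cutting with only one marked point on this component. So $\Psi(T)=\langle P\rangle$ for a type with $m_i=0$. By (3), $C_i\langle P\rangle$ lies in $\mathcal I$. By Lemma 1, its image is $c_iT$. It therefore equals $\Psi(c_iT)$.

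**Uniqueness.** Every ribbon string link is some $\widehat P$. In the contractions leading from $P$ to $\widehat P$ described before (4), the middle component is always an untouched braid strand, hence trivial. So (a) and (b) force $\Psi(\widehat P)=\langle P\rangle$. ∎

## 5. Supplement: proof of Theorem B

We must show that $\mathcal I=\mathcal H$. We know that $\mathcal I$ is stable under $\star$, $\otimes$, $\equiv$ and $F\mapsto F_J$. It is also stable under $F\mapsto F\Delta_{[i]}$: insert a straight strand at the back, as a block of size one between blocks $i$ and $i+1$, and contract along it using (3).

Put $\omega^{(e)}=\omega_+(S^e\otimes1)$. By (H4),
$$\omega_+(S^e\otimes S^{e'})=\omega^{(e+e')},\qquad \omega^{(e)}\tau=\omega^{(e-2)}.\tag{6}$$
For $0\le e\le3$, the diagram $\omega^{(e)}$ lies in $\mathcal I$. Indeed, these four diagrams are $\omega_\pm=\Psi_0(A_{12}^{\pm1})$ and $\omega_\pm(S\otimes S)=\langle A_{25}^{\pm1}\rangle$, the latter with two blocks of size three.

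**Reduction.** Call $(\omega_\pm\otimes\cdots\otimes\omega_\pm)\beta$, with independent signs and $\beta$ a braid in the $\tau_{[i]}$, a *chord diagram*. Each factor $\omega_\pm$, with its two strands, is a *chord*.

In an arbitrary Hopf diagram, write $\theta_\pm=\varepsilon v^{\pm1}$. Use naturality, (H2) and (2) to move all $v^{\pm1}$, $\Delta$ and $\varepsilon$ to the bottom, and all $S^{\pm1}$ and $\omega_\pm$ to the top. Then remove the $S^{\pm1}$ by (6). What remains is a chord diagram precomposed with morphisms $\Delta_{[i]}$, $\varepsilon_{[i]}$ and $v^{\pm1}_{[i]}$, all of which preserve $\mathcal I$. By induction on the length of $\beta$, Theorem B follows from the next lemma.

**Lemma 5.** *If a chord diagram $D$ lies in $I_n$, then so do $D\tau_{[k]}$ and $D\tau_{[k]}^{-1}$.*

*Proof.* Let $l$ be the other leg of the chord at leg $k$. Triple leg $l$ by $u=\Delta^{(2)}_{[l]}$. Among the resulting $n+2$ legs, let $J$ consist of the old leg $k$ and the middle copy of $l$. For $F\in I_n$ and $0\le e\le3$, the diagrams
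$$L(e,F)=(\omega^{(e)}_J\star F_{J^c})\,u,\qquad L'(e,F)=(F_{J^c}\star\omega^{(e)}_J)\,u$$
lie in $I_n$.

*Claim: $D\equiv L(e,F)$ for some $F$ and some $e\in\{2,3\}$. Likewise $D\equiv L'(e,F)$ for some $F$ and some $e\in\{0,1\}$.*

Ignore framings. Under $\phi$, a chord becomes the two edges of a band, interrupted by a clasp $\kappa$. Here $\kappa$ is the $(2,2)$-tangle made of a cap hooked with a cup. The clasp slides freely along the band, also past half twists. Sliding it down to leg $k$ gives
$$\phi(D)=T\kappa_k,$$
where $\kappa_k$ acts on the $k$-th pair of ends. The tangle $T$ has no closed component. It joins the $k$-th pair of ends to the $l$-th pair, and joins the two ends of every other pair to each other.

Do the same in $\phi(L(e,F))$. The band now runs from leg $k$, behind the other strands and over one maximum, to the two cups of $\phi(u)$. Cancelling the maximum against the cup on each of its edges gives
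$$\phi(L(e,F))=\phi(F)\,\beta_e\,\kappa_k .$$
Here $\beta_e$ is a braid on $2n$ strands, independent of $F$, that carries the $k$-th pair into the gap between the two strands of the $l$-th pair.

Changing $e$ by one adds a half twist to the moving pair. So for one parity of $e$, the tangle $T\beta_e^{-1}$ joins ends $2j-1$ and $2j$ for every $j$. It is then a handle, and by §4 it equals $\phi(F)$ for some $F\in I_n$. Thus $\phi(L(e,F))=\phi(D)$ up to framing, and Proposition 4 gives $D\equiv L(e,F)$. For $L'$ the band runs in front, and the argument is the same. This proves the claim.

By (1), $G_J\star F_{J^c}$ is $G\otimes F$ composed with a positive shuffle. Hence, for $j\in J$,
$$(G_J\star F_{J^c})\,\tau_{[j]}=\begin{cases}G_{\tilde J}\star F_{\tilde J^c}&\text{if } j+1\notin J,\\ (G\tau)_J\star F_{J^c}&\text{if } j+1\in J,\end{cases}\tag{7}$$
where $\tilde J$ is $J$ with $j$ replaced by $j+1$.

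By naturality, $u\tau_{[k]}$ is a tripling $u'$ followed by the crossings of the old leg $k$ with leg $k+1$, or with its three copies if $l=k+1$. Applying (7) once or three times, and then (6), gives
$$L(e,F)\,\tau_{[k]}=(\omega^{(e')}_{J'}\star F_{J'^c})\,u'$$
for some pair $J'$ and some $e'\in\{e,e-2\}$. For $e\in\{2,3\}$ this lies in $\mathcal I$. Precomposition with $\tau_{[k]}^{\pm1}$ respects $\equiv$ by (2), so $D\tau_{[k]}\in\mathcal I$.

Rule (7) also holds with the two convolution factors exchanged and $\tau^{-1}$ in place of $\tau$. Applied to $L'(e,F)$ with $e\in\{0,1\}$, it gives $e'\in\{e,e+2\}$. So $D\tau_{[k]}^{-1}\in\mathcal I$ as well. ∎
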